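\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\No}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Supersingular primes for totally imaginary points]
{Supersingular primes for totally imaginary points on $X_0(p)/w_p$}
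\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We show that a point of $X_0(p)/w_p$ over an
arbitrary number field gives elliptic curves with infinitely many
supersingular primes, unless the point is totally imaginary and satisfies a
square condition at every fixed point of $w_p$. This yields a criterion that
involves only the discriminant of the field of definition. Combined with
Diophantine approximation, it shows that for $p\neq 3,5,7,13,37$ all but
finitely many quadratic points with integral $j$--invariant have infinitely
many supersingular primes. In genus zero we also bound the number of possible
exceptions of each degree.
\end{abstract}

\maketitle

\section{Introduction}

Every elliptic curve over a number field is expected to have infinitely many
primes of supersingular reduction. This follows from Deuring's
theory~\cite{deuring} if the curve has complex multiplication (CM), and
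Elkies~\cite{e1,e2} proved it over fields with a real embedding. Over totally
imaginary fields the problem is open. A remark of Elkies~\cite[p.~566]{e1}
concerns the case where a prime congruent to $1 \bmod 4$ occurs to an odd
power in the norm of $j-1728$. Jao~\cite{jao} treated the curves that come from
rational points of $X_0^*(p)=X_0(p)/w_p$ for $p=3,5,7,11,13,19$, provided that
they are not supersingular at $p$, and indicated an extension to certain real
algebraic points. Nguyen~\cite{nguyen} has recently settled the rational points
for $p=2$. In the last two results, as in Chen's work on Shimura
curves~\cite{chen}, the moduli point is real, and new primes are forced by a
sign. Our aim is to treat points of $X_0^*(p)$ that have no real conjugate.

Let $p$ be an odd prime. A noncuspidal point $P\in X_0^*(p)(\Qbar)$ describes a
pair $\{E,E'\}$ of $p$--isogenous elliptic curves. Put $k=\Q(P)$, and let $K$ be
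the field of definition of a point of $X_0(p)$ above $P$, so that
$[K:k]\le 2$. The \emph{degree} of $P$ is $[k:\Q]$. We call $P$
\emph{exceptional} if $E$ has only finitely many supersingular primes.
Conjecturally there are no exceptional points.

\begin{theorem}\label{main}
For every odd prime $p$ and every $d\ge1$ there is a number $q_0(p,d)$ with
the following property. Let $P$ be a noncuspidal point of $X_0^*(p)$ of degree
$d$. Then $E$ has infinitely many supersingular primes if either
\begin{enumerate}
\item[(a)] $k$ has a real embedding, or
\item[(b)] $K\neq k$, and some prime $q>q_0(p,d)$ divides the discriminant of
$K/\Q$ to an odd power.
\end{enumerate}
\end{theorem}

Part (a) contains Jao's theorem, with no restriction on the level or on the
reduction at $p$. For us it is a preliminary step. The substance of the paper
is the method behind (b), which needs neither a real place nor a known
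supersingular prime to start from. In some two-parameter families it leaves
only finitely many points undecided.

\begin{theorem}\label{integral}
Let $p$ be an odd prime other than $3,5,7,13,37$. Among all points of
$X_0^*(p)$ of degree at most three for which $j(E)$ is an algebraic integer,
only finitely many are exceptional.
\end{theorem}

The field is not fixed here. For example, let $p$ be one of $11$, $17$, $19$,
$23$, $29$, $31$, $41$, $47$, $59$, $71$, so that $X_0^*(p)$ has genus zero, and
let $j_p$ be a Hauptmodul with integer Fourier coefficients and leading
coefficient $1$. Then every imaginary quadratic integer, with finitely many
exceptions in all, is the value of $j_p$ at a point with infinitely many
supersingular primes. Without integrality we have the following bound.

\begin{theorem}\label{count}
Suppose that $p$ is odd and $X_0^*(p)$ has genus zero, and let $n$ be the
number of fixed points of $w_p$. Consider the points $P$ of degree $d$ for
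which the minimal polynomial of $j_p(P)$ over $\Z$ has coefficients at most $R$
in absolute value. The number of exceptional points among them is
$$O_{p,d}\bigl(R^{\,d+1-\frac12\min(n,\,d+1)}\bigr).$$
\end{theorem}

The total number of such points has order $R^{d+1}$, so for $d<n$ the bound is
its square root.

These results rest on Theorem~\ref{squares}: if the zeros and poles of a
rational function are exceptional, then its values at the fixed points of $w_p$
are squares up to bounded factors. The reason is that a Heegner point of prime
discriminant $-\ell$ meets a fixed point modulo $\ell$, so a nonsquare value
there can take the place of a negative sign. This is also the mechanism of
Elkies's remark, where $j=1728$ is the only special point. On $X_0^*(p)$ we get
$n$ conditions, with bounds that do not depend on the unknown finite set of
supersingular primes, and this lets Diophantine methods apply.

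The use of Heegner points on a real geodesic, placed by Hecke's
equidistribution theorem, comes from~\cite{jao}. The idea of evaluating at CM
points a function whose divisor lies in a Hecke orbit appears in~\cite{chen},
where it is credited to J.~Lam.

Section~\ref{heegner} studies the values of such functions at Heegner points,
and Section~\ref{real} deals with real points. Section~\ref{proof} proves
Theorems~\ref{main} and~\ref{count}, and Section~\ref{quadratic} proves
Theorem~\ref{integral}. An example follows in Section~\ref{numerical}, and
Section~\ref{further} says what is left open.

\section{Heegner point calculations}\label{heegner}

We take $\Qbar\subset\C$ and write $c$ for complex conjugation. Put
$X=X_0(p)$, $w=w_p$ and $Y=X_0^*(p)$, and let $\infty$ be the unique cusp of $Y$.
Functions on $Y$ are also viewed as functions on $X$ and on the upper half
plane. For class groups, ring class fields and CM we refer to~\cite{cox}.

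A rational prime $q$ is \emph{supersingular} for a noncuspidal point if $j(E)$
reduces to a supersingular invariant at some place of $\Qbar$ above $q$. The
set of these primes is unchanged by isogeny and by Galois conjugation. By
Deuring's theorem, an exceptional point has no CM.

The curve $X$ has a smooth proper model over $\Z[1/2p]$ with geometrically
irreducible fibers, on which $w$ acts~\cite{dr}.

\begin{definition}
A nonzero function $f\in\Q(Y)$ is \emph{admissible} if each of its zeros and
poles is the cusp or an exceptional point, and its divisor on this model
contains no fiber. We write $m(f)$ for the number of distinct zeros and poles
of $f$ in $X(\Qbar)$, and $\Sigma(f)$ for the finite set of primes that are
supersingular for at least one of them.
\end{definition}

The condition on fibers can always be met by multiplying $f$ by a positive
rational number. An admissible $f$ is finite and nonzero at CM points. At a
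place not above $2p$, the value $f(z)$ is a unit unless $z$ has the same
reduction as a zero or pole of $f$.

Products of admissible functions are admissible. So is the function
$$f_2(A,C)=\prod_{G\subset A,\ \#G=2}f\bigl(A/G,(C+G)/G\bigr),$$
because the correspondence $T_2$ commutes with $w$ and is finite flat over
$\Z[1/2p]$. We have $m(f_2)\le 3m(f)$ and $\Sigma(f_2)\subset\Sigma(f)$.

\subsection{The fixed points of $w$}

Let $B\subset X(\Qbar)$ be the set of fixed points of $w$, and $n=\#B$. These
points are the pairs $(A,\ker\sqrt{-p})$ with $\sqrt{-p}\in\End(A)$;
see~\cite{ogg}. Those with $\End(A)=\Z[\sqrt{-p}]$ form one Galois orbit $B_0$.
If $p\equiv3\bmod4$ there is a second orbit $B_1$, on which
$\End(A)=\Z[(1+\sqrt{-p})/2]$. The fields $\Q(b)$, $b\in B$, are unramified
outside $2p$. By genus theory $B_0$ has one real point if $p\equiv3\bmod4$ and
two if $p\equiv1\bmod4$. They are represented by
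\begin{equation}\label{realfixed}
\frac{i}{\sqrt p}\qquad\text{and, if $p\equiv1\bmod4$,}\qquad
\frac12+\frac{i}{2\sqrt p}.
\end{equation}

\begin{lemma}\label{neighbor}
For each $b\in B_0$ there is a point $b'\in B$, rational over $\Q(b)$, such that
$f_2(b)/f(b')$ is a square in $\Q(b)$ for every admissible $f$. If
$p\equiv1\bmod4$, the map $b\mapsto b'$ interchanges the two real points of
$B_0$. If $p\equiv3\bmod4$, it maps $B_0$ onto $B_1$.
\end{lemma}

\begin{proof}
Write $b=(A,C)$. The endomorphism $\sqrt{-p}$ acts on
$A[2]\cong\Z[\sqrt{-p}]/2$ as a nontrivial involution. So it preserves one
subgroup $G$ of order two and interchanges the other two. The quotient by $G$
is a fixed point $b'$. The other two quotients are interchanged by $w$, and
define a single point $y\in Y(\Q(b))$. Thus $f_2(b)=f(b')f(y)^2$.

If $p\equiv1\bmod4$, then $b'\neq b$, because $\Z[\sqrt{-p}]$ has no element of
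norm $2$; and $b'$ is real when $b$ is. If $p\equiv3\bmod4$, passing to $A/G$
replaces the $2$--adic lattice $\Z_2[\sqrt{-p}]$ by $\Z_2[(1+\sqrt{-p})/2]$, so
$b'\in B_1$. The map is onto because it commutes with the Galois action.
\end{proof}

\subsection{Heegner points of prime discriminant}

Let $\Gamma$ be the semicircle $|\tau|=1/\sqrt p$ in the upper half plane. On it
$-\bar\tau=-1/(p\tau)$, so its image in $Y$ is real. Suppose that $\ell>4p$ is a
prime with
\begin{equation}\label{rep}
\ell\equiv7\bmod8,\qquad \ell=4px^2-y^2,\qquad x,y\in\Z,\quad x>0.
\end{equation}
Let $z\in X$ be the image of $(-y+\sqrt{-\ell})/(2px)\in\Gamma$. We call
$(\ell,z)$ a \emph{Heegner pair}. The point $z$ is a Heegner point of
discriminant $-\ell$, so it is rational over the Hilbert class field $H$ of
$\Q(\sqrt{-\ell})$~\cite{gross}. Since $cz=wz$, an admissible function has
$f(z)\in H^+:=H\cap\R$. Note that $2$ and $p$ split in $\Q(\sqrt{-\ell})$.

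The class number $h$ of $\Q(\sqrt{-\ell})$ is odd. Hence the $h$ elements of
$\Gal(H/\Q)$ outside the class group are involutions, all conjugate to $c$. Let
$v$ be a place of $\Q$ that does not split in $\Q(\sqrt{-\ell})$. The place above
it is complex or principal, so it splits completely in $H$. The $h$ places of
$H$ above $v$ therefore correspond bijectively, through their decomposition
groups, to these $h$ involutions. Exactly one of them has decomposition group
$\{1,c\}$. We call it the \emph{distinguished} place above $v$. It embeds $H^+$ in
$\Q_v$, and we write $f(z)_v\in\Q_v$ for the image of $f(z)$.

Every place of $H^+$ that is not below a distinguished place splits in
$H=H^+(\sqrt{-\ell})$. If $f(z)_\ell$ is a unit, Hilbert reciprocity for the
symbol $(f(z),-\ell)$ over $H^+$ thus reads
\begin{equation}\label{recip}
\sgn f(z)\cdot\left(\frac{f(z)_\ell}{\ell}\right)
=\prod_{q\text{ inert in }\Q(\sqrt{-\ell})}(-1)^{\ord_q f(z)_q}.
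\end{equation}
The next two lemmas describe the terms at $q$ and at $\ell$.

\begin{lemma}\label{inert}
Let $f$ be admissible and $q$ a prime. Consider the Heegner pairs $(\ell,z)$ such
that $q$ is inert in $\Q(\sqrt{-\ell})$ and $f(z)_q$ is not a unit.
\begin{enumerate}
\item[(i)] There are no such pairs unless $q\in\Sigma(f)$.
\item[(ii)] If $q\nmid6p$, there is a set of at most $6m(f)$ positive definite
integral binary quadratic forms, with discriminants in $-pq\,\Q^{*2}$, such that
every such $\ell$ is represented by one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the distinguished place above $q$ to $\Qbar$, and write $z=(A,C)$. The
reduction $(\E,\mathcal C)$ of $z$ is supersingular by Deuring's theorem. It is
also the reduction of a zero or pole of $f$. This proves (i), and shows that
$(\E,\mathcal C)$ lies in a subset of $X(\overline{\F}_q)$ that depends only on
$f$ and has at most $m(f)$ elements.

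Let $\sigma\in\Gal(\Qbar/\Q)$ be a Frobenius element at our place. It acts on $H$
as $c$, so $\sigma z=wz$, and there is an isogeny $\phi\colon A\to A^\sigma$ with
kernel $C$. Let $\beta\in\End(A)$ act on differentials by $\sqrt{-\ell}$. Then
$\beta^\sigma$ acts by $-\sqrt{-\ell}$, so $\phi\beta=-\beta^\sigma\phi$. The pair
$(A^\sigma,\beta^\sigma)$ reduces to $(\E^{(q)},\beta^{(q)})$, and the
Verschiebung $V\colon\E^{(q)}\to\E$ satisfies $V\beta^{(q)}=\beta V$. Hence
$\pi=V\phi$ is an endomorphism of $\E$ of degree $pq$ with $\pi\beta=-\beta\pi$.
In particular $\pi$ has trace zero.

The endomorphisms of $\E$ that anticommute with $\pi$ form a lattice in the
plane $\beta\,\Q(\pi)$. The degree is a positive definite integral form on this
lattice, with discriminant in $-pq\,\Q^{*2}$, and it takes the value $\ell$ at
$\beta$. Finally, the reduction of $\phi$ is an isogeny $\E\to\E^{(q)}$ with
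kernel $\mathcal C$, and there are at most six of these. So each
$(\E,\mathcal C)$ gives at most six lattices.
\end{proof}

\begin{lemma}\label{ramified}
Let $(\ell,z)$ be a Heegner pair, and let $\fv$ be a place of $\Qbar$ extending
the distinguished place above $\ell$. Then $z$ has the same reduction at $\fv$
as a point $b\in B_0$, and $b$ is fixed by the decomposition group of $\fv$.
\end{lemma}

\begin{proof}
The distinguished place has residue field $\F_\ell$ and inertia group $\{1,c\}$.
As $cz=wz$, the reduction of $z$ is an $\F_\ell$--rational fixed point of $w$.
The fixed scheme of $w$ is finite \'etale over $\Z[1/2p]$, because $w$ is a tame
involution of a smooth proper curve and is nontrivial on each fiber. So the
reduction lifts to a unique $b\in B$, which is then fixed by the decomposition
group.

The common reduction is a supersingular curve with endomorphisms
$\beta=\sqrt{-\ell}$ and $\iota=\sqrt{-p}$. Its endomorphism algebra is ramified
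at $\ell$ and $\iota\beta$ has norm $p\ell$, so the trace of $\iota\beta$ is
divisible by $\ell$. This trace has absolute value at most
$2\sqrt{p\ell}<\ell$, so it vanishes. If $b$ were in $B_1$, then
$\frac{1+\iota}2\cdot\frac{1+\beta}2$ would be an endomorphism of trace $1/2$.
Hence $b\in B_0$.
\end{proof}

Let $\Omega$ be the compositum of the fields $\Q(b)$, $b\in B$, and the ray class
field of $\Q(\sqrt p)$ of modulus $8\infty_1\infty_2$. It is Galois over $\Q$ and
unramified outside $2p$. For admissible $f$ put
$$\Omega_f=\Omega\bigl(\sqrt{f(b)}:b\in B_0\bigr).$$
This field is Galois over $\Q$, of degree at most $2^n[\Omega:\Q]$.

\begin{proposition}\label{newprime}
Let $f$ be admissible. Suppose that $\sigma\in\Gal(\Qbar/\Q)$ agrees with $c$ on
$\Omega$, and multiplies $\sqrt{f(b)}$ by the same sign $\epsilon$ for all real
$b\in B_0$. Let $\ell$ be a sufficiently large prime whose Frobenius class in
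$\Omega_f$ is that of $\sigma$. Then $\ell$ belongs to a Heegner pair. For every
Heegner pair $(\ell,z)$ with $\epsilon f(z)<0$, there is a prime $q$, inert in
$\Q(\sqrt{-\ell})$, such that $f(z)_q$ is not a unit.
\end{proposition}

\begin{proof}
The prime $\ell$ splits in $\Q(\sqrt p)$, and one prime above it has Artin symbol
$c$ in the ray class field. That prime therefore has a generator
$\alpha\equiv1\bmod8$ with $\alpha<0<\alpha'$, where $\alpha'$ is the conjugate.
Writing $-\alpha=y+2x\sqrt p$ gives~\eqref{rep}.

Given a Heegner pair, take $\fv$ and $b$ from Lemma~\ref{ramified}. For large
$\ell$, no point of $B$ meets a zero or pole of $f$ modulo $\fv$, so $f(z)$ and
$f(b)$ are congruent units. The Frobenius of $\fv$ fixes $b$, and acts on
$\Omega_f$ as $\rho\sigma\rho^{-1}$ for some $\rho$. Then $\sigma$ fixes
$\rho^{-1}b$, which is thus real. It follows that Frobenius multiplies
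$\sqrt{f(b)}$ by $\epsilon$. So the Legendre symbol in~\eqref{recip} equals
$\epsilon$, and the left side of~\eqref{recip} is $-1$.
\end{proof}

We will use one further remark. If $\ell\equiv7\bmod8$ and a prime $s\ne\ell$ is
a square modulo $\ell$, then $s$ splits in $\Q(\sqrt{-\ell})$, by quadratic
reciprocity.

\section{Real points of $X_0^*(p)$}\label{real}

We need Hecke's equidistribution theorem~\cite[Ch.~XV, \S5]{lang} in the
following form. Let $F$ be a number field, $N$ a positive integer, and $W$ a
nonempty open cone in $(F\otimes\R)^*$. Then infinitely many prime ideals of
degree one have a generator $\xi\in W$ with $\xi\equiv1\bmod N$.

\begin{proposition}\label{arc}
No exceptional point lies on the image of $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $\tau\in\Gamma$ gives an exceptional point. For large integers $a$,
the points $(a\tau+1)/(p\tau+a)$ are distinct, lie on $\Gamma$, converge to
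$\tau$, and give isogenous curves. So infinitely many closed points of $Y$ are
exceptional and meet the image of $\Gamma$.

Let $\mathcal D$ be the free abelian group on these closed points. Let
$\mathcal D_0$ be the subgroup of divisors of functions in $\Q(Y)$ that are
positive at the real points of $B_0$. It has finite index among the principal
divisors in $\mathcal D$, so $\mathcal D/\mathcal D_0$ is finitely generated by the
Mordell--Weil theorem. As $\mathcal D/2\mathcal D$ is infinite,
$\mathcal D_0\not\subset2\mathcal D$. We obtain an admissible $f$ that is positive
at the real points of $B_0$ and has odd order at a point on the image of
$\Gamma$. The map from the upper half plane to $Y$ is unramified at points
without CM. Hence $f$ changes sign along $\Gamma$, and is negative on some open
arc.

Let $F'=\Omega_f(i,\sqrt s:s\in\Sigma(f))$ and $F=F'\cap\R$. Apply Hecke's theorem
with $N$ divisible by $8$ and by the finite part of the conductor of $F'/F$. We
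require $\xi$ to be negative under the inclusion $F\subset\R$ and positive under
all other real embeddings. By Artin reciprocity $(\xi)$ is inert in $F'$, so its
norm $\ell$ has the Frobenius class of $c$ in $F'$. The element
$\alpha=\No_{F/\Q(\sqrt p)}\xi$ satisfies $\alpha\equiv1\bmod 8$ and
$\alpha<0<\alpha'$. As before it gives a Heegner pair $(\ell,z)$, and the point of
$\Gamma$ that defines $z$ has real part
$$\frac1{\sqrt p}\cdot\frac{\alpha'+\alpha}{\alpha'-\alpha}.$$
By the choice of cone we can put $\alpha/\alpha'$ in any interval of negative
numbers. So we can arrange that $f(z)<0$, with $\ell$ arbitrarily large.

Proposition~\ref{newprime}, with $\sigma=c$ and $\epsilon=1$, and
Lemma~\ref{inert}(i) now give a prime of $\Sigma(f)$ that is inert in
$\Q(\sqrt{-\ell})$. This is impossible, since every prime of $\Sigma(f)$ is a
square modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
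After conjugating we may assume that $P\in Y(\R)$. If $j(E)$ is real, we apply
Elkies's theorem~\cite{e2}. Otherwise $E=\C/\Lambda$ is $p$--isogenous to its
complex conjugate, so $\mu\overline\Lambda\subset\Lambda$ for some $\mu$ with
$|\mu|^2=p$. The map $u\mapsto\mu\bar u$ has square $p$, so it has no rational
eigenvalue. For nonzero $u\in\Lambda$, the elements $u$ and $\mu\bar u$ therefore
span a sublattice of finite index, and their ratio has absolute value
$1/\sqrt p$. Thus $E$ is isogenous to a curve coming from $\Gamma$, and
Proposition~\ref{arc} applies.
\end{proof}

\begin{lemma}\label{sign}
An admissible function has one and the same sign on $\Gamma$ and at the real
points of $B_0$.
\end{lemma}

\begin{proof}
Remove the cusp from the component of $Y(\R)$ that contains it. What remains is
an interval, on which the function has no zero or pole by
Theorem~\ref{main}(a). This interval contains the images of the vertical lines
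with real parts $0$ and $1/2$, and so it contains the
points~\eqref{realfixed}. It also contains the image of $\Gamma$, which meets
the first line.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Values at the fixed points}

For a place $\fq$ of $\Qbar$ above $q$, we normalize $\ord_\fq q=1$. If
$q\nmid2p$, then $\ord_\fq$ takes integer values on $\Omega^*$.

\begin{theorem}\label{squares}
For every $m$ there is a number $q_1(p,m)$ with the following property. Let $f$
be admissible with $m(f)\le m$. Let $q\nmid 2p$ be a prime such that
$q\notin\Sigma(f)$ or $q>q_1(p,m)$. Then $\ord_\fq f(b)$ is even for every
$b\in B$ and every place $\fq$ above $q$.
\end{theorem}

\begin{proof}
We first prove, for a suitable $q_1$, the weaker statement
\begin{equation}\label{weak}
\ord_\fq f(b)\text{ is even for at least one real }b\in B_0 .
\end{equation}
Suppose that it fails. By Lemma~\ref{sign}, after replacing $f$ by $-f$ if
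necessary, $f$ is positive on $\Gamma$ and at the real points of $B_0$. Put
$$M=\Q\bigl(\sqrt s:s\in\Sigma(f),\ s\neq q\bigr).$$
Choose $\kappa$ in the inertia group of $\fq$ with $\kappa\sqrt q=-\sqrt q$, and let
$\sigma=c\kappa$. Since $\Omega M$ is unramified at $q$, the element $\sigma$
agrees with $c$ on $\Omega$ and is trivial on $M$. It multiplies $\sqrt{f(b)}$ by
$-1$ for every real $b\in B_0$.

Let $\mathcal L$ be the set of large primes with the Frobenius class of $\sigma$
in $\Omega_fM$. By the Chebotarev theorem its density is at least
\begin{equation}\label{lower}
\frac1{2^n[\Omega:\Q]\,[M:\Q]}.
\end{equation}
For $\ell\in\mathcal L$, Proposition~\ref{newprime} with $\epsilon=-1$ gives a
Heegner pair $(\ell,z)$ and an inert prime at which $f(z)$ is not a unit. This
prime lies in $\Sigma(f)$. All primes of $\Sigma(f)$ other than $q$ split in
$\Q(\sqrt{-\ell})$, so it is $q$. If $q\notin\Sigma(f)$, we already have a
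contradiction.

Otherwise we may assume $q>3$. By Lemma~\ref{inert}(ii), every
$\ell\in\mathcal L$ is represented by one of at most $6m$ fixed forms. An
imprimitive form represents at most one prime. A primitive one belongs to an
order of $\Q(\sqrt{-pq})$, with a ring class field $H'$, and the primes it
represents have Frobenius in a fixed subset of $\Gal(H'/\Q)$ with at most two
elements. Those that also split completely in $M$ therefore have density at
most
$$\frac2{[H'M:\Q]}=\frac{2}{[H':H'\cap M]\,[M:\Q]}.$$
The field $M$ is abelian, and the commutator subgroup of $\Gal(H'/\Q)$ is the
group of squares in the class group of the order. That group maps onto the
squares in the class group of $\Q(\sqrt{-pq})$, which have index at most $4$. So
$[H':H'\cap M]\ge h_q/4$, where $h_q$ is the class number of $\Q(\sqrt{-pq})$.
Thus $\mathcal L$ has density at most $48m/(h_q[M:\Q])$. In the comparison
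with~\eqref{lower} the unknown degree $[M:\Q]$ cancels, and we get
$$h_q\le 48m\cdot2^n[\Omega:\Q].$$
Since $h_q\to\infty$ with $q$, by Heilbronn's theorem, this bounds $q$ in terms
of $p$ and $m$. We have proved~\eqref{weak}.

Enlarge $q_1$ so that~\eqref{weak} also applies to $f_2$ and $ff_2$. If
$p\equiv3\bmod4$, then $B_0$ has only one real point $b_1$, and $\ord_\fq f(b_1)$
is even. If $p\equiv1\bmod4$, let $b_1,b_2$ be the real points. By
Lemma~\ref{neighbor}, the valuation of $ff_2$ at either of them is congruent to
$\ord_\fq f(b_1)+\ord_\fq f(b_2)$ modulo $2$. So this sum is even.
By~\eqref{weak} for $f$, both terms are even.

In both cases $\fq$ is arbitrary and $B_0$ is one Galois orbit, so the theorem
holds on $B_0$. For $B_1$, apply the result on $B_0$ to $f_2$ and use
Lemma~\ref{neighbor}.
\end{proof}

The elements of a number field with even valuation outside a given finite set
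of primes fall into finitely many square classes. Hence the values $f(b)$, for
admissible $f$ with $m(f)\le m$, lie in finitely many classes of
$\Q(b)^*/\Q(b)^{*2}$, which depend only on $p$ and $m$.

\subsection{The discriminant}

In positive genus we need two consequences of Mazur's work. The degree of an
integer polynomial in the Hecke correspondences $T_r$, for primes $r\ne p$, will
mean its degree as a correspondence, found by substituting $r+1$ for $T_r$.

\begin{lemma}\label{mazur}
Some integer polynomial $\eta$ in the $T_r$ has odd degree and annihilates
$\Jac(Y)$. The group $\Jac(Y)(\Q)$ is torsion-free.
\end{lemma}

\begin{proof}
We may assume that $Y$ has positive genus. Let $J=\Jac(X)$. As $X\to Y$ is
ramified, pullback identifies $\Jac(Y)$ with $(1+w)J$. In the subring of
$\End(J)$ generated by $w$ and the $T_r$, let $I$ be the ideal generated by $1+w$
and all $1+r-T_r$, and let $I_\infty=\bigcap_e I^e$. Mazur proves that
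$(1+w)J\subset I_\infty J$; that is, the Eisenstein quotient is a quotient of
$J/(1+w)J$~\cite[II (17.10)]{mazur}. He also proves that the torsion of $J(\Q)$
is generated by the difference of the cusps, which is killed by
$I$~\cite[III (1.2)]{mazur}.

By Krull's intersection theorem, some element of $1+I$ kills $I_\infty$, and
hence kills $(1+w)J$. It acts as the identity on the rational torsion, which
gives the second assertion. Write this element in terms of the generators of
$I$ and substitute $w=1$. The result $\eta$ still kills $(1+w)J$, and its degree
is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $y$ be a closed point of $Y$ that is the cusp or has no CM. The fiber of
$X\to Y$ above $y$ is the quadratic \'etale algebra obtained by adjoining a
square root of some $e\in\Q(y)^*$. Put
$\delta(y)=\No_{\Q(y)/\Q}(e)\in\Q^*/\Q^{*2}$, and extend $\delta$
multiplicatively to divisors. Both cusps of $X$ are rational, so
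$\delta(\infty)=1$. If $K\neq k$, then $\delta(P)$ is the square class of the
discriminant of $K$.

We claim that $\delta(T_ry)=\delta(y)^{r+1}$. This is clear for the cusp. In
general $T_r=\pi_{2*}\pi_1^*$ for two maps $\pi_1,\pi_2\colon X_0(pr)/w_p\to Y$ of
degree $r+1$. Away from the cusps and CM points, the double cover
$X_0(pr)\to X_0(pr)/w_p$ is the pullback of $X\to Y$ by either map. So
$\delta\circ\pi_{1*}$ and $\delta\circ\pi_{2*}$ both equal the analogous
invariant of this cover. Hence
$\delta(T_ry)=\delta(\pi_{1*}\pi_1^*y)=\delta(y)^{r+1}$.

Now let $P$ be exceptional of degree $d$, viewed as a closed point. By
Lemma~\ref{mazur}, $\eta(P-d\infty)$ is the divisor of an admissible function
$f$, and $m(f)$ is bounded in terms of $p$ and $d$. Since $\eta$ has odd degree,
$\delta(\dv f)=\delta(P)$.

Write $\Q(X)=\Q(Y)(\sqrt g)$. The function $g$ has odd order exactly at the
images of the points of $B$. After multiplying it by a square, we may assume
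that its divisor is disjoint from that of $f$. Weil reciprocity then gives, in
$\Q^*/\Q^{*2}$,
$$\delta(P)=g(\dv f)=f(\dv g)=\prod_{b\in B}f(b).$$
By Theorem~\ref{squares}, the last product has even valuation at every prime
larger than some $q_0(p,d)$.
\end{proof}

\subsection{Counting exceptional points}

Suppose that $Y$ has genus zero, and let $j_p\in\Q(Y)$ be any coordinate with
its pole at the cusp. Let $\theta_1,\dots,\theta_n$ be its values on $B$, which
are distinct. Put $L=\Q[T]/\prod_i(T-\theta_i)$. Let $\theta\in L$ be the class
of $T$, and let $\mathcal O_L\cong\Z^n$ be the maximal order.

\begin{lemma}\label{genuszero}
For each $d$ there is a finite set $S_d\subset L^*$ with the following property.
If $P$ is exceptional of degree $d$, and $U\in\Z[T]$ is the primitive minimal
polynomial of $j_p(P)$, then $U(\theta)=\gamma\beta^2$ with $\gamma\in S_d$ and
$\beta\in\mathcal O_L$.
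\end{lemma}

\begin{proof}
Outside a fixed finite set of primes, $j_p$ has nonconstant reduction, so
$U(j_p)$ has nonzero reduction. Thus $U(j_p)$ becomes admissible after
multiplication by a rational number composed of primes from that set. By
Theorem~\ref{squares}, $U(\theta)$ lies in one of finitely many square classes
of $L^*$. It also has bounded denominator, so we can scale the representatives
$\gamma$ to make $\beta$ integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Fix $\gamma\in S_d$. The coordinates of $\beta$ are $O(R^{1/2})$. If $n\le d+1$,
there are $O(R^{n/2})$ choices of $\beta$. Each determines $U$ modulo a
polynomial of degree $n$, which leaves $O(R^{d+1-n})$ choices of $U$.

If $n>d+1$, then $\beta$ determines $U$. Moreover $\beta$ lies in the inverse
image of the span of $1,\theta,\dots,\theta^d$ under the finite map
$\beta\mapsto\gamma\beta^2$. This is a fixed affine variety of dimension $d+1$,
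so it has $O(R^{(d+1)/2})$ integer points in our box.
\end{proof}

In a one-parameter family we get finiteness in every genus and degree.

\begin{proposition}
Suppose that $\varphi\in\Q(Y)$ takes at least five distinct values on $B$. Then
only finitely many fibers of $\varphi$ over $\mathbb P^1(\Q)$ consist entirely of
exceptional points.
\end{proposition}

\begin{proof}
We may assume that the fiber over infinity is one such fiber. Then $\varphi$ is
finite on $B$; let $a_1,\dots,a_5$ be distinct values. If the fiber over
$t\in\Q$ is another, then a rational multiple of $\varphi-t$ is admissible. By
Theorem~\ref{squares}, the four ratios $(t-a_i)/(t-a_5)$ are squares in a number
field independent of $t$. Their square roots define a curve of genus five, so
there are finitely many $t$ by Faltings's theorem~\cite{faltings}.
\end{proof}

\section{Integral points of degree two}\label{quadratic}

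We now prove Theorem~\ref{integral}. The number $n$ is even. It equals $h(-4p)$
if $p\equiv1\bmod4$, and $h(-4p)+h(-p)$ otherwise. By the solution of the class
number one and two problems (see~\cite{cox,stark}), $n=2$ exactly for
$p=3,5,7,13,37$. So we assume that $n\ge4$.

\begin{lemma}\label{three}
A function $\varphi\in\Q(Y)$ with polar divisor $2\infty$ takes at least three
values on $B$.
\end{lemma}

\begin{proof}
Otherwise $n=4$, and $\varphi$ takes two values $a_1\neq a_2$, each at two points
of $B$. The function $g_1=(\varphi-a_1)(\varphi-a_2)$ lies in $\Q(Y)$ and has odd
order exactly at the images of $B$. With $g$ as in Section~\ref{proof}, the
divisor of $g/g_1$ is twice a rational divisor, and the latter is principal by
Lemma~\ref{mazur}. Hence $\sqrt{g_1}\in\Qbar(X)$.

The two functions $\varphi-\frac12(a_1+a_2)\pm\sqrt{g_1}$ on $X$ are regular away
from the cusps, and their product is a nonzero constant. Their sum has a double
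pole at each cusp. So twice the difference of the cusps is principal. The order
of this difference is the numerator of $(p-1)/12$~\cite[II \S11]{mazur}. Thus
$p-1$ divides $24$, and $p$ is one of the excluded primes.
\end{proof}

Suppose that Theorem~\ref{integral} is false. By Theorem~\ref{main}(a), there
are then infinitely many exceptional points $P$ with $k$ imaginary quadratic and
$j(E)$ integral. A function in $\Q(Y)$ with poles only at the cusp has a nonzero
integer multiple that is integral over $\Z[j]$. We scale such functions in this
way, so that their values at our points are algebraic integers.

\subsection{The case of genus zero}

The argument applies the Subspace Theorem to the expansion of a square root, in
the manner of Corvaja and Zannier~\cite{cz}. It ends with a version of
Erd\H os's argument on hyperbolas and integral distances~\cite{erdos}.

The minimal polynomial of $j_p(P)$ is $U=T^2-sT+t$, with $s,t\in\Z$ and
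$s^2<4t$. Both roots have absolute value $\rho=\sqrt t$, and $\rho\to\infty$ along
our points. On the disc $|T|<\rho$, let $y(T)$ be the branch of $\sqrt{U(T)}$
with $y(0)=\rho$, and put $y_i=y(\theta_i)=\rho+O(1)$. By Lemma~\ref{genuszero} we
may pass to a subsequence on which $U(\theta)=\gamma\beta^2$ with $\gamma$ fixed.
On a further subsequence the signs of the square roots are constant. Then
$y_1,\dots,y_n$ are fixed independent linear forms, with algebraic
coefficients, in the vector $\beta\in\Z^n$, and $\|\beta\|\asymp\rho$.

For $0\le e<n$, consider the divided difference
$$\Lambda_e=\frac1{2\pi i}\oint_{|T|=\rho/2}
\frac{y(T)\,dT}{(T-\theta_1)\cdots(T-\theta_{e+1})}=O(\rho^{1-e}).$$
By the residue theorem, the $\Lambda_e$ come from the $y_i$ by an invertible
triangular substitution with fixed algebraic coefficients. Since $n\ge4$, their
product is $O(\rho^{-2})$. Schmidt's Subspace Theorem~\cite[Ch.~VI]{schmidt} says
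that, for $n$ independent linear forms with algebraic coefficients, the integer
solutions of $\prod_e|\Lambda_e|<\|\beta\|^{-1}$ lie in finitely many rational
hyperplanes. So infinitely many of our $\beta$ lie in one hyperplane.

The equation $\gamma\beta^2=\theta^2-s\theta+t$ defines a surface over $\Q$. Over
$\Qbar$ it is given by
\begin{equation}\label{surface}
y_i^2=\theta_i^2-s\theta_i+t\qquad(1\le i\le n).
\end{equation}
The right sides are pairwise nonproportional linear polynomials in $s$ and $t$.
By Kummer theory the surface is irreducible, and the $y_i$ are linearly
independent on it. So infinitely many of our points lie on a curve $Z$ that is
defined over $\Q$ and geometrically irreducible.

By Siegel's theorem~\cite[Ch.~7]{serre}, the smooth completion of $Z$ has genus
zero and at most two points at infinity. If there are two, they are conjugate
over $\Q$. Indeed, if both were rational, a function over $\Q$ with its only
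zero at one and its only pole at the other would have bounded numerator and
denominator at the integer points, and these would be finite in number.

Our sequence accumulates at some point at infinity. There $t$ has a pole,
$s^2/t$ has no pole, and every ratio $y_i/y_j$ takes the value $1$. By
conjugation, the first two properties also hold at the other point at infinity,
if it exists. So the ratios $y_i/y_j$ take the values $\pm1$ there,
by~\eqref{surface}. Thus the indices fall into at most two classes, such that
for $i,j$ in the same class $y_i/y_j$ equals $1$ at every point at infinity.

Take $i\neq j$ in the same class, and put $\Delta=\theta_i-\theta_j$ and
$u=\theta_i+\theta_j-s$. Then
$$y_i-y_j=\frac{\Delta u}{y_i+y_j}$$
has no pole on the completion of $Z$, so it is a constant $\lambda$. If $s$ is
constant on $Z$, then $\lambda=0$, because $y_i+y_j$ has a pole. In that case
$\theta_i+\theta_j=s$. If $s$ is not constant, then $\lambda\neq0$ and
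$2y_i=\lambda+\Delta u/\lambda$. Since $4y_i^2=(u+\Delta)^2+4t-s^2$, we find
$$4t-s^2=\frac{(\Delta^2-\lambda^2)(u^2-\lambda^2)}{\lambda^2}.$$
The left side is not identically zero on $Z$. So it is a quadratic polynomial
in $s$, with vertex at $s=\theta_i+\theta_j$.

In both cases the sum $\theta_i+\theta_j$ is determined by $Z$, and so it is the
same for all such pairs. As the $\theta_i$ are distinct, no class has three
elements. Hence $n=4$ and, after renumbering,
$\theta_1+\theta_2=\theta_3+\theta_4$. But then
$\bigl(j_p-\frac14\sum_i\theta_i\bigr)^2$ takes only two values on $B$, contrary
to Lemma~\ref{three}.

\subsection{The case of positive genus}

Let $\psi=j+j\circ w$, a function on $Y$ whose only pole is at the cusp and has
order $p$. The number $\psi(P)$ is an integer of an imaginary quadratic field.
So $|\psi(P)|\to\infty$ along our points, and $P$ has logarithmic height
$O(\log|\psi(P)|)$. The class
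$$D_P=[P+cP-2\infty]\in\Jac(Y)(\Q)$$
then also has height $h(D_P)=O(\log|\psi(P)|)$. Its distance from the origin in
$\Jac(Y)(\C)$ is $O(|\psi(P)|^{-1/p})$.

For any $\varepsilon>0$, an abelian variety over $\Q$ has only finitely many
rational points $D$ within distance $e^{-\varepsilon h(D)}$ of the
origin~\cite[\S7.3]{serre}. So $D_P$ takes finitely many values. Since it tends
to the origin, $D_P=0$ for all but finitely many $P$.

There is therefore a function $\varphi\in\Q(Y)$ with polar divisor $2\infty$. As
the genus is positive, it is unique up to an affine change, and we scale it as
above. For all but finitely many of our points, $P+cP-2\infty$ is the divisor of
$\varphi-t$, where $t=\varphi(P)\in\Z$. As in Lemma~\ref{genuszero}, the function
$\varphi-t$ is admissible up to a rational factor composed of primes from a
fixed finite set.

By Lemma~\ref{three}, $\varphi$ takes three distinct values $a_1,a_2,a_3$ on $B$.
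By Theorem~\ref{squares}, the product $(t-a_1)(t-a_2)(t-a_3)$ is a square in a
fixed number field. Siegel's theorem on integral points of elliptic curves
leaves only finitely many $t$. This contradiction completes the proof of
Theorem~\ref{integral}. \qed

\section{Numerical computations}\label{numerical}

The case $q\notin\Sigma(f)$ of Theorem~\ref{squares} involves no constant, and
can be checked by hand. Take $p=3$. In the coordinates of~\cite{jao}, with $t$
the Hauptmodul of $X_0(3)$,
$$j_3=t+\frac{729}{t},\qquad j-1728=\frac{(t^2-486t-19683)^2}{t^3}.$$
The fixed points are $j_3=\pm54$. Let $P$ be the point $j_3=57+2i$, with minimal
polynomial $U=(T-57)^2+4$. Its field $K$ is a totally imaginary quartic field.
The norm of $j-1728$ from $K$ is a square, because $t$ has relative norm $3^6$.
So Elkies's norm criterion does not apply.

We have $U(54)=13$. The roots of $U$ modulo $13$ are $2$ and $8$, which give
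$t=1$ and $t^2=8t-1$. The only supersingular invariant in characteristic $13$
is $j=5$, and this requires
$$(t^2-5t-1)^2-6t^3=0.$$
The left side equals $6$ in the first case. In the second it equals $7t+4$,
whose root $t=5$ does not satisfy $t^2=8t-1$. So $13$ is not supersingular for
$P$. If $P$ were exceptional, $U(j_3)$ would be admissible and would contradict
Theorem~\ref{squares}. Hence $P$ has infinitely many supersingular primes.

The mechanism is already visible at discriminant $-11$, although $11$ does not
meet the convenient restrictions in~\eqref{rep}. The Heegner point is $j_3=10$,
with $j=-32768$, and it is congruent modulo $11$ to the fixed point $54$. So
$U(10)\equiv U(54)=13$ is a nonresidue modulo $11$. Here $U(10)=2213$ is prime.
It is inert in $\Q(\sqrt{-11})$, and is therefore supersingular for $P$.

\section{Further directions}\label{further}

Every elliptic curve over $\Qbar$ occurs on $X_0^*(p)$. Removing the hypotheses
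of Theorem~\ref{main} altogether would thus prove the full conjecture, and we
have not done this. If $k$ is totally imaginary and $K=k$, our square conditions
give no information, since $X\to Y$ is ramified at the fixed points and the
intersection multiplicities there are automatically even.

The constant $q_0$ depends only on a lower bound for class numbers. The finite
set in Theorem~\ref{integral} comes from ineffective theorems, and we cannot
list it. In genus zero the proof of that theorem uses the fact that both
conjugates of an imaginary quadratic integer are large, so it does not extend
to degree four or to arbitrary denominators.

For quadratic points with arbitrary denominators, Lemma~\ref{genuszero} places
the exceptional points on finitely many surfaces, each an intersection of $n-3$
quadrics in $\mathbb P^{n-1}$. For $p=41,47,59,71$ these surfaces are of general
type, and the Bombieri--Lang conjecture would confine the exceptional points to
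finitely many curves. We do not know how to prove this unconditionally.

\end{document}
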